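\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\Qbar{{\overline{\Q}}}
\def\RR{{\cal R}}
\def\Gal{\mathop{\rm Gal}\nolimits}
\def\Sp{\mathop{\rm Sp}\nolimits}
\def\GSp{\mathop{\rm GSp}\nolimits}
\def\PGL{\mathop{\rm PGL}\nolimits}
\def\cut{\mathop{\rm cut}\nolimits}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{Hyperelliptic Jacobians with $2$-adic Galois representation}
\centerline{maximal mod~$2$ but not mod~$4$}
\end{Large}
\vspace*{2ex}

\begin{quote}
\begin{small}
{\bf Abstract.} Let $J$ be the Jacobian of a curve $y^2=f(x)$ of genus
$g\geq2$ over~$\Q$, where $f$ has degree $2g+2$ and Galois group $S_{2g+2}$,
so that the Galois image on $J[2]$ is as large as it can be.
We determine how far the image on $J[4]$ can fall short of its generic size.
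The possible indices are exactly $1,2,4$ for odd~$g$, and exactly
$1,2,2^{2g+1},2^{2g+2}$ for even $g\geq4$. We give an explicit criterion for
each index, and show that each occurs for infinitely many curves, with the
same index $2$-adically. For $g=2$ the indices $1,2,32,64$ all occur
infinitely often, and $1024$ is the only other possibility. This is the one case
in dimension greater than~$1$ in which the $l$-adic representation of a
principally polarized abelian variety over~$\Q$ can be surjective mod~$l$
without being surjective. The simplest examples of large index are the curves
$y^2=1+x+x^2/2!+\cdots+x^n/n!$ with $n=6,10,14,\ldots$, whose $2$-adic images
have index $2^{n-1}$.
\end{small}
\end{quote}

{\bf 0.~Introduction.}
Let $A$ be a principally polarized abelian variety of dimension~$g$ over~$\Q$,
with $l$-adic representation $\rho_l:\Gal(\Qbar/\Q)\to\GSp_{2g}(\Z_l)$.
Suppose that $\rho_l$ is surjective mod~$l$. If $g=1$ and $l\geq5$, then
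$\rho_l$ is surjective by a lemma of Serre \cite[IV, 3.4]{Serre}.
Elkies~\cite{Elkies} parametrized the elliptic curves for which this fails at
$l=3$, and T.~and V.~Dokchitser~\cite{DD} did so at $l=2$.
For $g\geq2$, a closed subgroup of $\Sp_{2g}(\Z_l)$ that maps onto
$\Sp_{2g}(\F_l)$ is the whole group~\cite{LSTX1}. Applied to the commutator
subgroup of the image, this leaves only the case $g=l=2$, where
$\Sp_4(\F_2)\cong S_6$ is not perfect. In that case $A$ is the Jacobian of
$y^2=f(x)$ for a sextic~$f$ with Galois group~$S_6$.

The same question arises in every genus. Throughout, $f\in\Q[x]$ has degree
$n=2g+2\geq6$, discriminant~$\Delta$ and Galois group~$S_n$, and $J$ is the
Jacobian of $y^2=f(x)$. The image $H$ of~$\rho_2$ lies in the preimage $G$ of
$S_n\subset\Sp_{2g}(\F_2)$ in $\GSp_{2g}(\Z_2)$, and Zarhin~\cite{Zarhin}
proved that it is open. Landesman, Swaminathan, Tao and Xu~\cite{LSTX2}
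conjectured, and Yelton~\cite{Yelton2} proved, that no proper closed subgroup of
$G\cap\Sp_{2g}(\Z_2)$ maps onto~$S_n$. This gives $H=G$ unless one of
$-\Delta,2\Delta,-2\Delta$ is a square. In those cases
$H\cap\Sp_{2g}(\Z_2)$ maps only onto~$A_n$, which accounts for a factor~$2$
in $[G:H]$. We show that the index can be exponentially larger than that,
and find its possible values mod~$4$.

Let $\theta$ be a root of~$f$ and $F=\Q(\theta)$. Call $f$ {\em special\/} if
$$
f'(\theta)=cu^2 \qquad\hbox{for some } c\in\Q^*,\ u\in F^* .
$$
Taking norms, we see that $(-1)^{g+1}\Delta$ is then a square. Since
$\Delta$ is not a square, $g$ is even and $-\Delta$ is a square.
For special~$f$ put $\nu=|N_{F/\Q}(u)|$. This is well defined up to squares,
because $F$ has no quadratic subfield. If $g$ is odd and $-\Delta$ is a square,
put $\nu=\sqrt{-\Delta}$. In the other cases $\nu$ is not defined.

\vspace*{1ex}

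{\bf Theorem.} {\em {\rm(a)} The index of $H\bmod4$ in $G\bmod4$ is given by the
following table, except that for $g=2$ the last entry may be $2^{10}$ instead
of~$2^6$.}
$$
\begin{array}{l|c}
\hbox{condition} & \hbox{index}\\ \hline
-\Delta\hbox{ not a square} & 1\\
-\Delta\hbox{ a square, $g$ odd, $2\nu$ not a square} & 2\\
-\Delta\hbox{ a square, $g$ odd, $2\nu$ a square} & 4\\
-\Delta\hbox{ a square, $g$ even, $f$ not special} & 2\\
f\hbox{ special, $2\nu$ not a square} & 2^{2g+1}\\
f\hbox{ special, $2\nu$ a square} & 2^{2g+2}
\end{array}
$$
{\em {\rm(b)} The group $H$ is the full preimage of $H\bmod4$ if and only if none
of $2\Delta$, $-2\Delta$ and $\nu$ (when defined) is a square.}

{\em {\rm(c)} Let $g\geq2$, and let $m\in\{1,2,4\}$ if $g$ is odd and
$m\in\{1,2,2^{2g+1},2^{2g+2}\}$ if $g$ is even. Then there are infinitely many
curves $y^2=f(x)$ of genus~$g$, pairwise non-isomorphic over~$\Qbar$,
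for which both $[G:H]$ and the index mod~$4$ equal~$m$.}

\vspace*{1ex}

Thus the list of indices mod~$4$ is complete for every $g\geq3$.
We leave two points open: whether $2^{10}$ occurs for $g=2$, and the exact value
of $[G:H]$ in the cases excluded by~(b). We also do not address the main problem
of the subject, Serre's uniformity question, which concerns large primes.

In section~1 we describe $\Q(J[4])$ by Kummer theory, in terms of an
$S_n$-module~$W$ of graphs, and list the submodules of~$W$.
In section~2 we decide which submodules can consist of squares, and deduce
(a) and~(b). In section~3 we prove~(c). The special polynomials come from the
differential equation $f+f'=u^2$, and those with $2\nu$ a square from the
rational points of an elliptic curve of positive rank.
Finally, section~4 gives some explicit curves.

\vspace*{2ex}

{\bf 1.~The module $W$ and the field $\Q(J[4])$.}
Write $f=a\prod_{j=1}^n(x-\theta_j)$. Let $L=\Q(J[2])$ be the splitting field,
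and $L'=L(i)$ with $i=\sqrt{-1}$. The only quadratic subfield of~$L$ is
$\Q(\sqrt\Delta)$, so $L'=L$ exactly when $-\Delta$ is a square.
As usual, $V=J[2]$ is the group of even subsets of $\{1,\ldots,n\}$ modulo
complementation, with Weil pairing $\omega(S,T)=|S\cap T|\bmod2$.
It is an irreducible $S_n$-module, spanned by the $v_j=\{j,n\}$ for $j<n$,
whose only relation is $\sum v_j=0$.

The kernel of reduction from $G\bmod4$ to~$S_n$ consists of the matrices
$1+2X$ with $X$ in
$$
\widetilde M=\{X\in{\rm End}(V):\ \omega(Xv,w)+\omega(v,Xw)=\mu\,\omega(v,w)
\hbox{ for some }\mu\in\F_2\}.
$$
Let $M\subset\widetilde M$ be the subgroup of index~$2$ on which $\mu=0$.
The functions $\omega(Xv_j,v_k)$ for $j<k<n$ are coordinates on~$M$.
For $v\in V$ define $X_v\in M$ by $X_v(w)=\omega(w,v)v$. The
$X_{\{j,k\}}$ for $j<k<n$ are the basis of~$M$ dual to these coordinates.

We regard a graph on the vertices $1,\ldots,n$ as a sum of edges with
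coefficients in~$\F_2$. Let $W$ be the space of graphs~$R$ that have an even
number of edges and whose vertex degrees all have the same parity
$\epsilon(R)\in\{0,1\}$. It has dimension $\binom{n-1}2$. For $j<k<n$ let
$R_{jk}$ consist of the edge $jk$ and the edges from~$n$ to all vertices other
than $j,k,n$. These graphs form a basis of~$W$. We put $W$ in duality with~$M$ by
$$
\langle R_{jk},X\rangle=\omega(Xv_j,v_k).
$$
Then
\begin{equation}
\langle R,X_v\rangle=\#\{\hbox{edges of $R$ with both ends in }v\}\bmod2 .
\label{eq:pair}
\end{equation}
Indeed, the conditions defining~$W$ make the right side invariant under
complementing the even set~$v$, and (\ref{eq:pair}) is clear when $R=R_{jk}$ and
$n\notin v$. In particular, the duality is $S_n$-equivariant. For $R\in W$ put
$$
\kappa(R)=a^{\epsilon(R)}\prod_{jk\in R}(\theta_j-\theta_k).
$$
This is defined up to sign, and gives a Galois-equivariant homomorphism
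$W\to L'^*/L'^{*2}$.

We claim that if $\sigma\in\Gal(\Qbar/L')$ acts on $J[4]$ as $1+2X$, then
\begin{equation}
\sigma\bigl(\sqrt{\kappa(R)}\,\bigr)=(-1)^{\langle R,X\rangle}\sqrt{\kappa(R)}
\qquad(R\in W).
\label{eq:kummer}
\end{equation}
This is a symmetric form of Yelton's description~\cite{Yelton1} of the
$4$-division field. To prove it, put $D=f'(\theta_n)$ and
$\alpha_j=D/(\theta_j-\theta_n)$. The substitution
$x=\theta_n+D/\xi$, $y=D\eta/\xi^{g+1}$ takes our curve to
$\eta^2=\prod_{j<n}(\xi-\alpha_j)$, and $v_j$ to $(\alpha_j,0)-\infty$.
If $2Q=v_j$ then $\sigma Q-Q=Xv_j$. The standard formula for the $2$-descent
map~\cite{Schaefer} says that, for $k\neq j$, the Weil pairing of $\sigma Q-Q$
with~$v_k$ is the sign by which $\sigma$ multiplies $\sqrt{\alpha_j-\alpha_k}$.
Since $\alpha_j-\alpha_k=\pm\kappa(R_{jk})$, this proves (\ref{eq:kummer})
on a basis of~$W$.

Hence $\Q(J[4])$ is generated over~$L'$ by the $\sqrt{\kappa(R)}$. Let
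$$
\RR=\{R\in W:\ \kappa(R)\hbox{ is a square in }L'\}.
$$
This is a submodule of~$W$, and the $X\in M$ with $1+2X\in H\bmod4$ are those
orthogonal to~$\RR$. Since $G\bmod4$ has order $2\,n!\,|W|$, we obtain
\begin{equation}
[G\bmod4:H\bmod4]=
\begin{cases}2|\RR| & \hbox{if $-\Delta$ is a square,}\\
|\RR| & \hbox{otherwise.}\end{cases}
\label{eq:index}
\end{equation}

We next list the submodules of~$W$. Let $K$ be the complete graph, which lies
in~$W$ exactly when $g$ is odd. For a set $S$ of vertices let $\cut(S)$ consist of
the edges from~$S$ to its complement. Define
\begin{align*}
W_0&=\{\cut(S):\ |S|\hbox{ even}\}\cong V,\\
W_1&=W_0\cup\{K+\cut(S):\ |S|\equiv g+1\bmod2\},\\
W_2&=\{R\in W:\ \epsilon(R)=0\}.
\end{align*}
Then $|W_0|=2^{2g}$, $|W_1|=2^{2g+1}$ and $[W:W_2]=2$.
Also $W_2$ contains~$W_0$, and contains $W_1$ if $g$ is even. We claim that
\begin{equation}
\hbox{the submodules of $W$ are $0$, $W_0$, $W_1$, $W_2$, $W$,
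and, for odd $g$, $\{0,K\}$.}
\label{eq:list}
\end{equation}

Suppose first that a graph~$R$ meets every $4$-cycle in an even number of edges.
After adding a cut we may assume that the vertex~$n$ is isolated. The $4$-cycles
through~$n$ then show that $R$ is empty or complete on the other vertices.
So the graphs with this property are the $\cut(S)$ and $K+\cut(S)$. They form a
space of dimension~$n$, whose intersection with~$W$ is~$W_1$. It follows that the
$4$-cycles span a space of dimension $\binom n2-n$, which must be~$W_2$.

Now a submodule not contained in~$W_1$ has an element~$R$ that meets some
$4$-cycle, say $1234$, in an odd number of edges. The operator
$(1+(13))(1+(24))$ takes each edge of this cycle to the whole cycle and kills all
other edges, so it takes $R$ to the cycle. (This is the argument of James's
submodule theorem~\cite{James}.) Thus the submodule contains~$W_2$.
A submodule of~$W_1$ either contains the irreducible module~$W_0$, or has order at
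most~$2$ and so consists of invariant graphs. This proves~(\ref{eq:list}).

\vspace*{2ex}

{\bf 2.~Computing the index.}
Our main tool is the following remark. Suppose that an involution
$\sigma\in\Gal(L'/\Q(i))$ takes $\kappa(R)$ to $-\kappa(R)$. Then no nonzero
rational multiple of $\kappa(R)$ is a square in~$L'$. For if $s$ were its square
root, we would have $\sigma s=\pm is$, and so $\sigma^2s=-s$.

We apply this three times. The group $\Gal(L'/\Q(i))$ contains $(12)(34)$, which
negates $\kappa(R_{12})$. Hence $\RR\neq W$. If $n\geq8$, the same involution
negates $\kappa(R)$ when $R\in W_2$ is the union of the triangles $125$ and~$567$.
Hence $\RR\neq W_2$ unless $g=2$. Finally, if $g$ is odd and $i\notin L$, then
$\Gal(L'/\Q(i))$ contains $(12)$, which negates $\kappa(K)$. Hence
$K\in\RR$ forces $-\Delta$ to be a square.

We claim next that $\RR\supseteq W_0$ if and only if $f$ is special.
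Up to squares in~$L'$ we have $\kappa(\cut\{j,k\})=f'(\theta_j)f'(\theta_k)$,
so one direction is clear. Conversely, suppose that all the conjugates of
$d=f'(\theta_1)$ have the same class in $L'^*/L'^{*2}$, and take $\theta=\theta_1$.
The groups $\Gal(L'/\Q)\supset\Gal(L'/F)$ are $S_n\supset S_{n-1}$, or their
products with $\Z/2\Z$. Restriction from the first group to the second is an
isomorphism on $H^1(\cdot,\F_2)$ and on $H^2(\cdot,\F_2)$, by Nakaoka's stability
theorem~\cite{Nakaoka} and the K\"unneth formula.
If $d$ is not a square in~$L'$, then $L'(\sqrt d\,)$ is Galois over~$\Q$, and its
group is a central extension of $\Gal(L'/\Q)$ by~$\F_2$. This extension splits over
$\Gal(L'/F)$ because $d\in F$, so it splits. In either case, then, $c_1d$ is a
square in~$L'$ for some $c_1\in\Q^*$. The character of $\Gal(L'/F)$ defined by
$\sqrt{c_1d}$ extends to $\Gal(L'/\Q)$, so $c_1d\in c_2F^{*2}$ for some
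$c_2\in\Q^*$. Thus $f$ is special, as claimed.

By (\ref{eq:list}), the possibilities are now as follows.
If $g$ is odd, $\RR$ is $0$ or $\{0,K\}$, and it is $0$ unless $-\Delta$ is a square.
If $g$ is even and $f$ is not special, $\RR=0$.
If $f$ is special, $\RR$ is $W_0$ or~$W_1$, or possibly $W_2$ when $g=2$,
in which case $|W_2|=2^9$.

It remains to decide between these in the two cases where $\nu$ is defined.
Put $\delta=\prod_{j<k}(\theta_j-\theta_k)$, so that $\Delta=a^{2n-2}\delta^2$.
For odd~$g$ let $R^*=K$. Then $\kappa(R^*)=\pm a\delta=\pm i\nu/a^{n-2}$.
For special~$f$ let $R^*=K+\cut\{n\}$, which generates $W_1/W_0$. Here
$\delta=\pm i(c/a)^{g+1}\nu$ with $g+1$ odd, and
$\kappa(R^*)=\pm a\delta/f'(\theta_n)$. In both cases $L'=L$ and
\begin{equation}
\kappa(R^*)\equiv i\nu\equiv2\nu \pmod{L^{*2}},
\label{eq:nu}
\end{equation}
because $2i=(1+i)^2$. The only quadratic subfield of~$L$ is $\Q(i)$, so a positive
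rational number is a square in~$L$ only if it is a square in~$\Q$.
Thus $R^*\in\RR$ if and only if $2\nu$ is a rational square.
With (\ref{eq:index}), this proves part~(a) of the theorem.

For part~(b), we first determine when $\sqrt2\in\Q(J[4])$.
We have $\sqrt2\in L'$ exactly when $2\Delta$ or $-2\Delta$ is a square.
Otherwise let $\RR'$ be the submodule of those~$R$ for which $\kappa(R)$ or
$2\kappa(R)$ is a square in~$L'$. By Kummer theory, $\sqrt2\in\Q(J[4])$ if and only if
$[\RR':\RR]=2$. The remark that opens this section applies to $\RR'$ as it did
to~$\RR$. So by (\ref{eq:list}) the pair $(\RR,\RR')$ must be $(0,\{0,K\})$ with
$-\Delta$ a square, or $(W_0,W_1)$. By (\ref{eq:nu}), this happens exactly when
$\nu$ is defined and is a square. The condition in~(b) therefore says that
$\sqrt2\notin\Q(J[4])$. Equivalently, $H$ has an element that is trivial mod~$4$
and whose multiplier is $5\bmod8$.

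This condition is clearly necessary. Assume that it holds, and let
$$
P=\{X\bmod2:\ 1+4X\in H\}\subset\widetilde M .
$$
This is an $S_n$-submodule not contained in~$M$. It is enough to prove that
$P\supseteq M$. For then $P=\widetilde M$, so $H$ meets the kernel of
$(G\bmod8)\to(G\bmod4)$ in everything. Repeated squaring gives the same at each
higher level, and $H$ is closed.

Let $g$ be even, and suppose that $P\cap M\neq M$. By (\ref{eq:list}), the
annihilator of $P\cap M$ contains~$W_0$. By (\ref{eq:pair}) we have
$\langle\cut(v),X\rangle=\omega(Xv,v)$, so $\omega(Xv,v)=0$ for all $X\in P\cap M$
and $v\in V$. Hence the function $q(v)=\omega(Xv,v)$ is the same for all
$X\in P\setminus M$. It is therefore $S_n$-invariant, and it satisfies
$$
q(v+w)=q(v)+q(w)+\omega(v,w).
$$
Since $\{1,2\}+\{2,3\}=\{1,3\}$, it takes the value~$1$ on every pair.
But $0\in V$ is the sum of $g+1$ disjoint pairs, which gives $q(0)=g+1=1$,
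a contradiction.

Let $g$ be odd. Then $\RR\subseteq\{0,K\}$, and $\langle K,X_v\rangle=0$ when
$|v|=4$. So for each such~$v$ there is an element of~$H$ congruent to $1+2X_v$ mod~$4$.
Since $X_v^2=0$, its square shows that $X_v\in P$.
Take $v=\{1,2,3,4\}$ and $w=\{1,2,3,5\}$. The commutator of the corresponding
elements shows that $P$ contains
$$
X_vX_w+X_wX_v=X_v+X_w+X_{\{4,5\}} .
$$
So $P$ contains $X_{\{4,5\}}$, whose conjugates span~$M$. This completes the proof
of~(b).

\vspace*{2ex}

{\bf 3.~The Jacobians of each index.}
We shall use families of polynomials over a base curve whose geometric monodromy
on the roots contains~$A_n$. In such a family some cross-ratio of the roots is
nonconstant, since otherwise $A_n$ would embed in $\PGL_2(\C)$. Hence only
finitely many fibers lie in any one $\Qbar$-isomorphism class, and for part~(c)
we need only find infinitely many fibers of the required kind.

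For the small indices take
\begin{equation}
f=x^n-ntx+(n-1)t,\qquad
\Delta=(-1)^{g+1}n^n(n-1)^{n-1}t^{n-1}(1-t).
\label{eq:trin}
\end{equation}
The branch cycles at $t=0,\infty,1$ are an $n$-cycle, an $(n-1)$-cycle and a
transposition, so the geometric monodromy is~$S_n$. Hilbert's irreducibility theorem
gives infinitely many fibers with group~$S_n$ for which none of
$-\Delta,\pm2\Delta$ is a square. These have index~$1$.

The field $\Q(t,\sqrt{-\Delta})$ is the function field of a conic with a rational
point, and over it $f$ still has group~$S_n$. So infinitely many fibers have
group~$S_n$ and $-\Delta$ a square. If $g$ is odd, multiplying $f$ by a positive
rational~$b$ multiplies $\nu$ by~$b^{n-1}$. We can thus give $\nu$ any positive class
modulo squares, and obtain the indices $2$ and~$4$.
Let $g$ be even. The splitting field over $\Q(t,\sqrt{-\Delta})$ has a place above
$t=1$ at which $\theta_1-\theta_2$ is a uniformizer and the other differences of
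roots are units. So $f'(\theta_1)f'(\theta_3)$ is not a square in this field.
By Hilbert's theorem the same holds in infinitely many fibers with group~$S_n$.
These are not special, and have index~$2$.

From now on $g$ is even. For any $u\in\Q[x]$ of degree $g+1$, the equation
\begin{equation}
f+f'=u^2
\label{eq:ode}
\end{equation}
has the unique polynomial solution
$$
f(x)=\sum_{j\geq0}(-1)^j(u^2)^{(j)}(x)=\int_0^\infty u(x-w)^2e^{-w}\,dw .
$$
It satisfies $f'(\theta)=u(\theta)^2$, so it is special whenever its group is~$S_n$.
(Making a derivative nearly a square in order to control the discriminant is an old
device, used by Hilbert and by Mestre~\cite{Mestre} to construct
$A_n$-extensions.) For $u=x^{g+1}$ we get $f=n!\,e_n(-x)$, where
$e_n(x)=\sum_{j=0}^nx^j/j!$. Schur proved that $e_n$ has group~$S_n$ whenever
$4\nmid n$ (see~\cite{Coleman}), and here $n\equiv2\bmod4$.

To control~$\nu$, take $u=x\,(h(x)+t)^2$ with $h\in\Q[x]$ of degree $g/2$, and
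call the solution $f_{h,t}$. Its leading coefficient is a square, so up to squares
$\nu$ equals
$$
\Phi_h(t)=f_{h,t}(0)=\int_0^\infty w^2\,(h(-w)+t)^4e^{-w}\,dw .
$$
This is a quartic in~$t$ with leading coefficient~$2$, positive for all real~$t$.
When it is separable, the curve
$$
C_h:\quad 2z^2=\Phi_h(t)
$$
has genus~$1$ and has two rational points at infinity. We take one of them as the
origin, and call the other~$T_h$.

We claim that $h$ can be chosen so that $f_{h,0}$ has group~$S_n$, the quartic
$\Phi_h$ is separable, and $T_h$ has infinite order.
The integral defines $\Phi_h$ on the whole affine space of polynomials~$h$ of degree
at most~$g/2$. On this space, the conditions that $\Phi_h$ be separable and that
$mT_h\neq0$ for $1\leq m\leq12$ are Zariski open. By Mazur's theorem~\cite{Mazur}
they imply, for rational~$h$, that $T_h$ has infinite order. They hold for $h=-x$.
Indeed, $C_{-x}$ is
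$$
z^2=t^4+12t^3+72t^2+240t+360 ,
$$
with Weierstrass model $Y^2=X^3-18X-18$ and $T_{-x}=(-3,\pm3)$.
The point $2T_{-x}$ has $X=33/4$, so it has infinite order by the Nagell--Lutz
theorem. On the other hand, Schur's case $h=x^{g/2}$ shows that $f_{h,0}$ has
group~$S_n$ for generic~$h$. By Hilbert's theorem it has group~$S_n$ for a Zariski dense
set of rational~$h$. This set meets our nonempty open set, which proves the claim.
Fix such an~$h$, taking $h=-x$ if $g=2$.

The group of $f_{h,t}$ over $\Q(t)$ is then~$S_n$, and the geometric monodromy
is a normal subgroup. We check that it is nontrivial, and so contains~$A_n$.
By (\ref{eq:ode}),
$$
e^xf_{h,t}(x)=\Phi_h(t)+\tfrac13(h(0)+t)^4x^3+O(x^4).
$$
A root $t_0$ of~$\Phi_h$ is simple, and it is not real, so $h(0)+t_0\neq0$.
Thus three roots of $f_{h,t}$ behave like $(t-t_0)^{1/3}$ near~$t_0$, and the
monodromy permutes them cyclically.

By Hilbert's theorem there are infinitely many $t\in\Q$ for which $f_{h,t}$ has
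group~$S_n$ and neither $\Phi_h(t)$ nor $2\Phi_h(t)$ is a square.
By (a) and~(b), these have index $2^{2g+1}$.

At each of the infinitely many affine rational points of~$C_h$, the number
$2\Phi_h(t)$ is a square. We claim that all but finitely many of them give
group~$S_n$. Omit the points where $\Delta=0$. At the others $-\Delta$ is a square,
so the group is not contained in~$A_n$. Let $U\subset S_n$ be a proper subgroup not
contained in~$A_n$. The points whose group lies in a conjugate of~$U$ lift to rational
points on the cover of~$C_h$ associated with~$U$. The geometric monodromy over~$C_h$
still contains~$A_n$, which has no subgroup of index~$2$, and $A_n$ acts transitively
and faithfully on~$S_n/U$. So this cover is geometrically connected and has
nonabelian monodromy. It is therefore ramified and has genus at least~$2$, and our
claim follows from Faltings's theorem~\cite{Faltings}.
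For $g\geq4$ we conclude that all these fibers have index $2^{2g+2}$.

For $g=2$ we must still exclude $\RR=W_2$ in infinitely many fibers.
The multiples of $T_h$ accumulate $17$-adically at the origin, so at infinitely many
of our points $17$ divides the denominator of~$t$. For these,
$u^2=x^2(x-t)^4$ gives the congruences mod~$17$
\begin{align*}
t^{-4}f(x)&\equiv x^2-2x+2\equiv(x-5)(x+3),\\
t^{-2}f(x+t+1)&\equiv x^4+6x^2-8x+9\equiv(x^2+x-1)(x^2-x+8).
\end{align*}
By Hensel's lemma $f$ splits over the unramified quadratic extension of~$\Q_{17}$.
Let $\theta_1,\theta_2$ be the roots given by the first congruence, and
$\theta_3,\theta_4$ those given by the factor $x^2+x-1$. Then
$$
(\theta_1-\theta_2)(\theta_2-\theta_3)(\theta_3-\theta_4)(\theta_4-\theta_1)
$$
is $t^2$ times a unit whose residue lies in $\F_{17}^*\sqrt5$. The norm $-5$ of
$\sqrt5$ is not a square mod~$17$, so this unit is not a square.
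Hence the $4$-cycle $1234$ is not in~$\RR$, and the index is~$64$.
This completes the proof of the theorem.

\vspace*{2ex}

{\bf 4.~Numerical examples.}
In each row of the following table $f$ has group $S_{2g+2}$, and the index is the
same mod~$4$ and $2$-adically. The first three rows are thus abelian surfaces that
are surjective mod~$2$ but not mod~$4$.
$$
\begin{array}{c|c|c}
g & f(x) & [G:H]\\ \hline
2 & 6x^6-6x+5 & 2\\
2 & 1+x+x^2/2+x^3/6+x^4/24+x^5/120+x^6/720 & 32\\
2 & 9x^6+54x^4-108x^3+225x^2-300x+200 & 64\\
4 & e_{10}(x) & 512\\
6 & e_{14}(x) & 8192
\end{array}
$$

For $e_n$ with $n=6,10,14,\ldots$ we have $e_n'(\theta)=-\theta^n/n!$, so $\nu$ is
$n!$ up to squares. By Bertrand's postulate some odd prime divides $n!$ exactly
once. Hence neither $\nu$ nor $2\nu$ is a square, and $[G:H]=2^{n-1}$.

The first row is a multiple of the fiber $t=1/6$ of~(\ref{eq:trin}), and $-\Delta$
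is a square. Its reversal is Eisenstein at~$2$, it has an irreducible quintic factor
over~$\Q_5$, and its factors mod~$7$ have degrees $1,2,3$. So its group is~$S_6$.
It has the roots $2$ and~$4$ mod~$13$, at which $f'$ takes the values $2$ and~$3$.
Only the second of these is a square mod~$13$, so $f$ is not special.

The third row comes from the point $(t,z)=(-3/2,\,45/4)$ on~$C_{-x}$, after
replacing $x$ by $3x/2$ and removing the square factor $81/64$.
Its Newton polygon at~$3$ has the single slope~$1/3$. It is congruent to
$2(x+1)^5(x+2)$ mod~$7$ and has $f(-1)=2^7\cdot7$, so it has an irreducible quintic
factor over~$\Q_7$. Hence its group is doubly transitive. The Newton polygon at~$5$
shows that inertia there is generated by a $3$-cycle, and $-\Delta$ is a square,
so the group is~$S_6$. Finally,
$$
f\equiv9(x-4)(x-6)(x-18)(x-20)(x^2-14x+27)\pmod{31}.
$$
If $\beta\in\F_{31^2}$ is a root of the quadratic factor, then $(4-\beta)(18-\beta)$
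has norm~$15$, which is not a square mod~$31$. So the $4$-cycle through the roots
$4,\beta,18,6$ is not in~$\RR$, and the index is~$64$ rather than~$1024$.

\end{document}
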